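\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\DeclareMathOperator{\fin}{Fin}
\DeclareMathOperator{\kfin}{KFin}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\up}{\mathop{\uparrow}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Scattered C*-algebras, domains, and the Hilbert cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  Heunen and Lindenhovius showed that seven domain-theoretic conditions on the poset of commutative C*-subalgebras of a unital C*-algebra are each equivalent to scatteredness.
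  We give a short proof.
  In a scattered algebra, all seven follow from two elementary facts about projections.
  Any other algebra contains the continuous functions on the Hilbert cube, and there one convergent sequence refutes all seven.
  Only textbook operator algebra is assumed.
\end{abstract}

\section*{Introduction}

The commutative C*-subalgebras of a unital C*-algebra $A$ form a partially ordered set $\CC(A)$ under inclusion. If $A$ describes a quantum system, they are the families of observables that can be measured together, and domain theory~\citep{gierz} offers several ways to say that large families are approximated by small ones. The main theorem of \citet{hl}, which extends their conference paper~\citep{hl:lics}, is that these all single out the same algebras. It asserts the equivalence of:
\begin{itemize}
  \item[(1)] $A$ is scattered;
  \item[(2)] $\CC(A)$ is algebraic;
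  \item[(3)] $\CC(A)$ is continuous;
  \item[(4)] $\CC(A)$ is quasi-algebraic;
  \item[(5)] $\CC(A)$ is quasi-continuous;
  \item[(6)] $\CC(A)$ is meet-continuous;
  \item[(7)] for every injective $*$-homomorphism $f\colon B\to A$, the map $\CC(f)$ has a Scott-continuous right adjoint;
  \item[(8)] $\CC(A)$ is atomistic.
\end{itemize}

Their proof takes the conditions in turn. For (2)--(5) it determines the compact elements of $\CC(A)$, then the way-below relation, and then the way-below relation for finite sets, by studying the partitions that subalgebras induce on a Gelfand spectrum. For (6) it passes to closed equivalence relations and builds a counterexample recursively from the Cantor set. Conditions (7) and (8) have arguments of their own, and the link with (1) rests on theorems of \citet{kusuda:scattered,kusuda:af}.

This article replaces those classifications and constructions by a single example. The proof turns on whether $A$ contains a copy of $C([0,1])$:
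\begin{itemize}
  \item if it does not, commutative subalgebras are generated by projections, and (2)--(8) all hold (Section~\ref{sec:projections});
  \item if it does, then $A$ also contains the coordinate functions $y,x_1,x_2,\ldots$ of a Hilbert cube, and the sequence $y+x_n/n\to y$ shows that (2)--(8) all fail (Section~\ref{sec:cube});
  \item the first case occurs exactly when $A$ is scattered (Section~\ref{sec:scattered}).
\end{itemize}

The new step is the second. It has a familiar linear model: the vectors $e_1+e_n/n$ show that lines are not compact in the lattice of closed subspaces of $\ell^2$; see for instance \citet[Appendix~D]{rennela}. We carry that example into $\CC(A)$ along a space-filling curve, and add a pigeonhole argument to handle (4) and (5). The first step is a streamlined form of an idea of Heunen and Lindenhovius, who also derive compactness from the approximation of projections. The third is a known result, going back to \citet{jensen} and \citet{huruya}; see also \citet[Theorem~1.4]{ghasemikoszmider}. Sections~\ref{sec:projections} and~\ref{sec:cube} therefore do all the work of Sections~2--6 of \citet{hl}. Section~\ref{sec:scattered} proves the part that is quoted there from the literature, so that nothing about scattered algebras has to be assumed. The other results of that article, such as those on AW*-algebras and colimits, are not treated here.

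\section{C*-algebras and domains}\label{sec:definitions}

We begin by fixing terminology. All C*-algebras, C*-subalgebras, $*$-homomorphisms and representations are unital. We write $C^*(S)$ for the C*-subalgebra generated by a set $S$, and $\sigma(a)$ for the spectrum of an element $a$. Throughout, $\N=\{1,2,\ldots\}$.

\begin{definition}
  A C*-algebra is \emph{scattered} if every positive functional on it is a pointwise convergent countable sum of positive multiples of pure states~\citep{jensen}. Call it \emph{interval-free} if no self-adjoint element has spectrum $[0,1]$, or equivalently, if no C*-subalgebra is $*$-isomorphic to $C([0,1])$.
\end{definition}

In $\CC(A)$ the least element is $\C1$, meets are intersections, and a directed set $\D$ has supremum $\bigvee\D=\overline{\bigcup\D}$. An injective $*$-homomorphism $f\colon B\to A$ induces $\CC(f)\colon\CC(B)\to\CC(A)$ by $C\mapsto f[C]$, with right adjoint $D\mapsto f^{-1}[D]$. A monotone map is \emph{Scott-continuous} if it preserves directed suprema.

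\begin{definition}
  The poset $\CC(A)$ is \emph{meet-continuous} if $C\cap\bigvee\D=\bigvee_{D\in\D}(C\cap D)$ for all $C$ and all directed $\D$. It is \emph{atomistic} if every element is a supremum of \emph{atoms}, which are the minimal elements of $\CC(A)\setminus\{\C1\}$.
\end{definition}

Taking $f$ to be the inclusion of $C\in\CC(A)$ into $A$ shows that (7) implies (6).

\subsection*{Approximation}

For $\F\subseteq\CC(A)$, let $\up\F$ be the set of elements of $\CC(A)$ that contain some member of $\F$. For nonempty $\F$ and $\G$, write $\F\leq\G$ if $\up\G\subseteq\up\F$. Write $\F\ll\G$ if every directed set whose supremum lies in $\up\G$ meets $\up\F$. Elements are identified with singletons, and $K$ is \emph{compact} if $K\ll K$. Let $\fin(C)$ consist of the finite nonempty sets $\F$ with $\F\ll C$. The usual definitions of (2)--(5) then have a common form.

\begin{definition}\label{def:approximation}
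  A family $W\subseteq\fin(C)$ \emph{approximates} $C$ if it is directed under $\leq$, and for each $E\in\CC(A)$ with $C\nsubseteq E$ there is $\F\in W$ with $E\notin\up\F$. The poset $\CC(A)$ is
  \begin{itemize}
    \item \emph{algebraic} if each $C$ is approximated by $\{\{K\}\mid K\subseteq C\text{ is compact}\}$;
    \item \emph{continuous} if each $C$ is approximated by $\{\{B\}\mid B\ll C\}$;
    \item \emph{quasi-algebraic} if each $C$ is approximated by $\kfin(C)=\{\F\in\fin(C)\mid\F\ll\F\}$;
    \item \emph{quasi-continuous} if each $C$ is approximated by $\fin(C)$.
  \end{itemize}
\end{definition}

In the first two cases, `approximates' says just that the elements in question form a directed set with supremum $C$. Each of the four families contains the first and is contained in the last.

\section{Projections}\label{sec:projections}

This section derives (2)--(8) for interval-free algebras from two standard uses of the functional calculus.

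\begin{lemma}\label{lem:span}
  If $A$ is interval-free, then each $C\in\CC(A)$ is the closed linear span of its projections.
\end{lemma}
\begin{proof}
  Let $a\in C$ be self-adjoint. If $\sigma(a)$ contained an interval $[s,t]$ with $s<t$, a continuous $g\colon\mathbb{R}\to[0,1]$ mapping $[s,t]$ onto $[0,1]$ would give $\sigma(g(a))=[0,1]$. So for $\varepsilon>0$ there are $t_0<\cdots<t_n$ outside $\sigma(a)$ with $t_i-t_{i-1}<\varepsilon$ and $\sigma(a)\subseteq(t_0,t_n)$. The indicator functions of the intervals $(t_{i-1},t_i)$ are continuous on $\sigma(a)$. They yield projections $p_i\in C$ with $\|a-\sum_i t_ip_i\|\leq\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:capture}
  If $\D\subseteq\CC(A)$ is directed, each projection $p\in\bigvee\D$ lies in a member of $\D$.
\end{lemma}
\begin{proof}
  Choose $D\in\D$ and $d\in D$ with $\|p-d\|<\frac12$; passing to its real part, we may take $d$ self-adjoint. As functions on the spectrum of $\bigvee\D$, we have $d>\frac12$ where $p=1$, and $d<\frac12$ where $p=0$. So the indicator function $g$ of $(\frac12,\infty)$ is continuous on $\sigma(d)$, and $p=g(d)\in D$.
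\end{proof}

\begin{proposition}\label{prop:positive}
  If $A$ is interval-free, then \textup{(2)--(8)} hold.
\end{proposition}
\begin{proof}
  Let $C\in\CC(A)$, and let $\K$ consist of the algebras $C^*(P)$ for finite sets $P$ of projections in $C$. This is a directed set. Its supremum is $C$ by Lemma~\ref{lem:span}, and its members are compact by Lemma~\ref{lem:capture}. Hence each of the four families $W$ of Definition~\ref{def:approximation} contains $\{K\}$ for all $K\in\K$. Any $\F\in W$ satisfies $\F\ll C$, so $\F\leq\{K\}$ for some $K\in\K$. Thus $W$ has a directed cofinal subset, and is directed. If $C\nsubseteq E$, then $K\nsubseteq E$ for some $K\in\K$. This proves (2)--(5).

  Let $f\colon B\to A$ be an injective $*$-homomorphism and $\D\subseteq\CC(A)$ directed. By Lemma~\ref{lem:capture}, each projection of $f^{-1}[\bigvee\D]$ lies in $f^{-1}[D]$ for some $D\in\D$. As $B$ embeds in $A$, it is interval-free, so Lemma~\ref{lem:span} gives $f^{-1}[\bigvee\D]\subseteq\bigvee_{D\in\D}f^{-1}[D]$. The reverse inclusion is clear. This proves (7), and hence (6).

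  Finally, Lemma~\ref{lem:span} makes $C$ the supremum of the algebras $C^*(p)$ for projections $p\neq0,1$ in $C$. These are two-dimensional, hence atoms, which proves (8).
\end{proof}

\section{The Hilbert cube}\label{sec:cube}

We now turn to the converse. The next lemma gives one subalgebra that is reached along many directed sets, no two of which have anything in common but the scalars.

\begin{lemma}\label{lem:cube}
  Suppose $A$ is not interval-free. Then $\CC(A)$ has an element $C\simeq C([0,1])$, and elements $D_F$ depending monotonically on a finite set $F\subseteq\N$, such that:
  \begin{itemize}
    \item[\textup{(a)}] $C\subseteq\bigvee\{D_F\mid F\subseteq I\text{ finite}\}$ for every infinite $I\subseteq\N$;
    \item[\textup{(b)}] $C\cap D_F=\C1$ for every $F$;
    \item[\textup{(c)}] $D_F\cap D_G=\C1$ whenever $F$ and $G$ are disjoint.
  \end{itemize}
\end{lemma}
\begin{proof}
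  Let $Q=[0,1]\times[0,1]^\N$, with coordinate functions $y,x_1,x_2,\ldots$. There is a continuous surjection $[0,1]\to Q$: the Cantor set is homeomorphic to its own countable power, so binary expansion maps it onto $Q$, and Tietze's theorem extends each coordinate of this map to $[0,1]$. Hence $C(Q)$ embeds in $C([0,1])$, and we may regard it as a C*-subalgebra of $A$. Put
  \[
    a_n=y+\frac{x_n}{n},\qquad C=C^*(y),\qquad D_F=C^*(a_n\mid n\in F).
  \]
  Then $C$ consists of the continuous functions of $y$, and (a) holds because $\|a_n-y\|=1/n$.

  For (b), suppose $g(y)\in D_F$, and let $m\in\N$ be an upper bound of $F$. Take $s<t$ in $[0,1]$ with $t-s\leq1/m$. Consider the point of $Q$ with $y=s$ and $x_n=n(t-s)$ for $n\in F$, and the point with $y=t$, all unspecified coordinates being $0$. For $n\in F$, the function $a_n$ equals $t$ at both points. So no element of $D_F$ separates them, and $g(s)=g(t)$. Therefore $g$ is constant.

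  For (c), let $h\in D_F\cap D_G$. The value of $h$ does not change when we set $x_n=0$ for all $n\notin F$, nor when we then do so for all $n\notin G$. As $F$ and $G$ are disjoint, $h$ depends on $y$ alone. So $h\in C\cap D_F=\C1$.
\end{proof}

\begin{proposition}\label{prop:negative}
  If $A$ is not interval-free, then each of \textup{(2)--(8)} fails.
\end{proposition}
\begin{proof}
  Take $C$ and $D_F$ from Lemma~\ref{lem:cube}. By (a) and (b),
  \[
    C\cap\bigvee_F D_F=C\neq\C1=\bigvee_F(C\cap D_F).
  \]
  So (6) fails, and with it (7).

  Let $\F\in\fin(C)$ have $k$ elements, and split $\N$ into $k+1$ infinite sets $I_0,\ldots,I_k$. By (a), for each $j$ there is a finite $F_j\subseteq I_j$ such that $D_{F_j}$ contains a member of $\F$. Some member of $\F$ must serve two different $j$, and by (c) that member is $\C1$. Thus $\C1\in\up\F$ for every $\F\in\fin(C)$, although $C\nsubseteq\C1$. No subfamily of $\fin(C)$ approximates $C$, so (2)--(5) fail.

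  Finally, let $B\neq\C1$ be a C*-subalgebra of $C$, and choose a nonconstant self-adjoint $b\in B$. Its spectrum is an interval, which after an affine change of $b$ is $[-1,1]$. Then $C^*(b^2)$ consists of the even functions of $b$, so $\C1\subsetneq C^*(b^2)\subsetneq B$. Hence no atom lies below $C$, and (8) fails.
\end{proof}

\section{Scatteredness}\label{sec:scattered}

It remains to recall why `scattered' and `interval-free' mean the same. A reader who knows this may go straight to Theorem~\ref{thm:main}. Besides Schur's lemma, the proofs use three textbook facts~\citep{kadisonringrose,takesaki}. States extend from C*-subalgebras. Every positive functional is a vector functional $x\mapsto\langle\xi\mid\pi(x)\xi\rangle$ of a representation $\pi$, and the nonzero vector functionals of irreducible representations are exactly the positive multiples of pure states. Finally, $\pi(A)$ is ultraweakly dense in its bicommutant $\pi(A)''$.

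The first direction is the usual Cantor tree argument; compare \citet{ghasemikoszmider}.

\begin{lemma}\label{lem:freeisscattered}
  Interval-free C*-algebras are scattered.
\end{lemma}
\begin{proof}
  Let $\pi$ represent an interval-free algebra $A$ on $H\neq0$. We claim that some projection $p\in A$ has $\pi(p)\neq0$ and $\pi[pAp]=\C\pi(p)$. Suppose not. Then for each projection $p$ with $\pi(p)\neq0$ there is a self-adjoint $b\in pAp$ with $\pi(b)\notin\C\pi(p)$. By Lemma~\ref{lem:span} applied to $C^*(b,p)$, the element $b=pb$ lies in the closed span of projections $q\leq p$, and one of these must have $\pi(q)\neq0,\pi(p)$. So $p$ is a sum of two projections outside $\ker\pi$. Splitting repeatedly, starting from $1$, gives commuting nonzero projections $p_s=p_{s0}+p_{s1}$ indexed by finite binary strings. Put
  \[
    a=\sum_{n\geq1}2^{-n}\sum_{|s|=n-1}p_{s1},
  \]
  so that $0\leq a\leq1$. For each $z\in\{0,1\}^\N$, compactness gives a character of $C^*(p_s\mid s)$ that equals $1$ on $p_s$ for all initial segments $s$ of $z$. It sends $a$ to $\sum_n2^{-n}z_n$. Hence $\sigma(a)=[0,1]$, a contradiction.

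  With $p$ as claimed, take $0\neq\eta\in\pi(p)H$ and let $L=\overline{\pi(A)\eta}$. Then $\pi(p)L=\C\eta$. An operator on $L$ commuting with $\pi(A)$ therefore has the cyclic vector $\eta$ as an eigenvector, and so is scalar. Thus $L$ is irreducible. By Zorn's lemma, every representation of $A$ is a direct sum of irreducible ones. A vector has only countably many nonzero components in such a sum, so every positive functional is a countable sum of positive multiples of pure states.
\end{proof}

\begin{lemma}\label{lem:scatteredisfree}
  Scattered C*-algebras are interval-free.
\end{lemma}
\begin{proof}
  Suppose $A$ is scattered and $a\in A$ is self-adjoint with $\sigma(a)=[0,1]$. For $t\in[0,1]$, extend $g(a)\mapsto g(t)$ to a state $\omega_t$ of $A$. Since $\omega_t((a-t)^2)=0$, the Cauchy--Schwarz inequality gives $\omega_t(ax)=t\omega_t(x)=\omega_t(xa)$. A weak* cluster point $\omega$ of the averages $\frac1n\sum_{k=1}^n\omega_{k/n}$ is then a state with
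  \[
    \omega(ax)=\omega(xa),\qquad\omega(g(a))=\int_0^1g(t)\,dt
  \]
  for all $x\in A$ and $g\in C([0,1])$.

  By scatteredness, $\omega=\sum_k\langle\xi_k\mid\pi(-)\xi_k\rangle$, where $\pi$ is a direct sum of pairwise inequivalent irreducible representations and each $\xi_k$ lies in one summand. So $\omega=\Tr(\rho\,\pi(-))$ for the positive operator $\rho=\sum_k|\xi_k\rangle\langle\xi_k|$ of trace $1$. By Schur's lemma, operators in $\pi(A)'$ are scalar on each summand, whence $\rho\in\pi(A)''$. The trace class operator $T=\rho\pi(a)-\pi(a)\rho\in\pi(A)''$ satisfies $\Tr(T\pi(x))=\omega(ax)-\omega(xa)=0$ for all $x\in A$. Ultraweak density gives $\Tr(TT^*)=0$, so $\pi(a)$ commutes with $\rho$.

  Take an eigenvalue $\lambda>0$ of $\rho$. Its eigenspace is finite-dimensional and invariant under $\pi(a)$, so it contains a unit vector $v$ with $\pi(a)v=t_0v$ for some $t_0\in[0,1]$. As $\rho\geq\lambda|v\rangle\langle v|$, we get $\int_0^1g(t)\,dt\geq\lambda g(t_0)$ for every continuous $g\geq0$. This is false for a narrow bump at $t_0$.
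\end{proof}

\begin{theorem}[Heunen--Lindenhovius]\label{thm:main}
  For every unital C*-algebra $A$, conditions \textup{(1)--(8)} are equivalent.
\end{theorem}
\begin{proof}
  Each holds exactly when $A$ is interval-free. For (1) this is Lemmas~\ref{lem:freeisscattered} and~\ref{lem:scatteredisfree}, and for (2)--(8) it is Propositions~\ref{prop:positive} and~\ref{prop:negative}.
\end{proof}

\end{document}
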